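# Equations of state for stable dark matter in the Milky Way

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* Frønsdal and Wilcox inferred an equation of state for dark matter from the rotation curve of the Galaxy. We treat the same problem in General Relativity for any rotation curve and any number of non-interacting barotropic fluids, and we require radial stability.

1. The curve determines an integer $n$, and every stable model needs at least $n+1$ fluids.
2. Explicit causal equations of state reproduce the curve exactly and, for weak fields, attain this minimum.
3. A stable halo of $N$ fluids has a flat curve over at most a factor $2.98\times10.75^{N-1}$ in radius, up to a correction of the order of the halo redshift. The bound is sharp.
4. One causal fluid, with or without changes of phase, cannot stably supply both the halo and a compact central mass without light rings.

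We construct a stable, causal, horizonless solution with the mass of Sgr A\* and the Frønsdal–Wilcox rotation curve from 2.2 to 32 kpc. It has three fluids, and two are not enough. Visible matter is neglected, as in the original work.

## 1. Introduction

In a static, spherical space-time with $g_{00}=-e^{2\Phi}$, the speed on a circular orbit is given by

$$v^2=r\Phi'.\tag{1.1}$$

If the source is a perfect fluid, this function determines the density and the pressure. Frønsdal and Wilcox (2012), hereafter FW, modelled the Milky Way by

$$v^2=v_0^2\,\frac{b}{r+b},\tag{1.2}$$

which is also the curve of Jaffe (1983). They obtained the equation of state $\rho\propto\sinh^4\psi$, $p\propto\int\sinh^4\psi\,d\psi$, integrated Einstein's equations numerically, and found no horizon.

Three difficulties remained. The density of their explicit solution diverges as $r^{-2}$ at the center. The model misses the central mass, for which they proposed either a change of phase or a second kind of dark matter. And stability was not examined.

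We take stability as the guiding requirement. A single fluid can lower its energy by moving mass from one radial scale to another. Each additional conserved species forbids at most one such transfer. We count the transfers from the rotation curve and then construct fluids that forbid all of them.

*Notation and some data.* We put $G=c=1$. A prime means $d/dr$, a dot means $d/d\ln r$, and $\alpha=\dot v/v$. From FW we take $v_0^2=5\times10^{-7}$ (212 km/s), $b=2.83\times10^{23}$ cm, and a Galactic radius of $10^{23}$ cm. For Sgr A\* we use $M_\bullet=6.3\times10^{11}$ cm, about $4.3\times10^6$ solar masses (GRAVITY 2022).

### Summary

Section 2 reviews earlier work and defines the models. Section 3 derives the energy of radial perturbations. Section 4 contains the general results: the count (Theorem 1), the equations of state (Theorem 2), and the limit on flat curves (Theorem 3). Section 5 treats the Milky Way with its central mass. Section 6 gives conclusions and limitations.

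## 2. On equations of state in halo models

The passage from a rotation curve to a fluid was studied by Cabral-Rosetti et al. (2002), and for several profiles by Barranco, Bernal and Núñez (2015). Perković and Štefančić (2022) tested the local condition $0\le dp/d\rho\le1$ on Galactic data.

The work closest to ours is that of Aceña et al. (2021). For one reconstructed equation of state they found numerically, by a turning-point criterion, that the halos fitting the data are unstable. Saxton (2013) computed modes of polytropic halos. For an isothermal gas in a box, new instabilities are known to appear at radii in the asymptotic ratio $e^{2\pi/\sqrt7}=10.75$ (Semelin, Sánchez and de Vega 2001; Chavanis 2002).

Fermionic core–halo equilibria fit both Sgr A\* and the outer Galaxy (Argüelles et al. 2018; Becerra-Vergara et al. 2020). The stability of such equilibria depends on the dynamics assumed (Chavanis, Lemou and Méhats 2015).

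These global stability results concern particular equations of state. Here the equations of state are arbitrary.

A *fluid* has an energy density $\rho_i\ge0$ that is a strictly increasing function of its pressure $p_i\ge0$. Jumps are allowed. They describe changes of phase or, at $p_i=0$, a liquid surface. Put

$$w_i=\rho_i+p_i,\qquad dh_i=dp_i/w_i .$$

The conserved particle density is $\nu_i=w_ie^{-h_i}$, and $d\rho_i=e^{h_i}d\nu_i$. The fluid is *causal* if $dp_i/d\rho_i\le1$.

As in FW, there is no entropy, so the same equation of state governs equilibrium and motion. Different fluids interact only through gravity and may overlap. Symbols without an index denote totals.

A *body* is a static, spherical, asymptotically flat solution of finite radius $R$, without a horizon or a central point mass. Its densities are bounded, Lipschitz near the center, and absolutely continuous apart from finitely many jumps. At a jump we use the outer value. Fluid $i$ fills a ball of radius $R_i\le R$.

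## 3. The equations of motion

The metric is

$$-e^{2\Phi}dt^2+E\,dr^2+r^2d\Omega^2,\qquad E=(1-2m/r)^{-1}.$$

We abbreviate

$$s=v^2,\quad X=1+2s,\quad S=e^\Phi\sqrt E,\quad W=we^{2\Phi},\quad P=\frac{4\pi r^2Ep}{s},\quad U=\frac{4\pi r^2Ew}{s}.$$

The static equations are

$$m'=4\pi r^2\rho,\qquad s=E\,\frac{m+4\pi r^3p}{r},\qquad p_i'=-w_i\Phi'.\tag{3.1}$$

Rearranging and differentiating them gives

$$\frac{Em}{r}=s(1-P),\quad \frac{\dot S}{S}=sU,\quad\frac{\dot E}{E}=2s(U-1),\quad(1+s)U=1+2\alpha+2s-2P.\tag{3.2}$$

Thus $0\le P<1$ and $E=1+2s(1-P)\le X$, and $S$ increases to 1. Since $dW=e^{2\Phi}(d\rho-dp)$, causality means that $W$ is nonincreasing in $r$.

Eliminating $U$ and $P$ gives the familiar linear equation for $H=1/E$ (Wyman 1949),

$$(1+s)\dot H+2(\dot s+s^2-2s-1)H+2=0,$$

with $H=1/X$ outside the body. So the rotation curve fixes the metric and the totals $\rho,p$. These totals define a single fluid, the *one-fluid model* of the curve. The curve does not fix the division into components.

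Because $\rho$ decreases, (3.1) implies $4\pi r^3\rho\le3m$ and

$$p\le(e^{-\Phi}-1)\rho,\qquad \frac mr\le s\le(3e^{-\Phi}-2)\frac{Em}{r}.\tag{3.3}$$

Conversely, prescribe a decreasing density and integrate (3.1) inward from $p(R)=0$. Let $I(r)=\int_r^\infty Em\,r^{-2}dr$. If $I(0)\le0.01$, then (3.3) gives

$$-\Phi(r)\le1.1\,I(r).\tag{3.4}$$

The solution therefore reaches the center and is a body.

We now let the fluids move radially. The pulsation equations are due to Chandrasekhar (1964) for one fluid and to Kain (2020) for several. Caballero, Ripley and Yunes (2024) gave the multi-fluid energy principle. We derive the form that we need.

Let $\xi_i$ be the displacements, let $\delta$ denote the change at fixed $r$, and put

$$y=-\delta m,\quad \eta_i=-\delta h_i,\quad z_i=4\pi r^2Sw_i\xi_i,\quad d\sigma_i=\frac{4\pi r^3S}{s}(-d\rho_i).$$

The positive measure $\sigma_i$ has an atom at each jump. The $tr$ Einstein equation gives $\sum z_i=Sy$. In equilibrium $\nu_i\propto w_ie^\Phi$, and $\delta E/2E=-Ey/r$. Particle conservation therefore reads

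$$dz_i=\eta_i\,d\sigma_i+4\pi rESw_i\,y\,dr,\qquad z_i(0)=0,\qquad z_i=0\ \text{ for } r\ge R_i.\tag{3.5}$$

Euler's equation, with $\delta\Phi'$ taken from the $rr$ Einstein equation, is

$$Ee^{-2\Phi}\partial_t^2\xi_i=\eta_i'+4\pi rE\sum_jw_j\eta_j+\frac{EX}{r^2}\,y .$$

Multiply by the $z_i$ of a test perturbation, sum over $i$, and integrate by parts using (3.5). The terms containing $\sum w_j\eta_j$ cancel. The squared frequencies $\omega^2$ are then the stationary values of $(A-B)/K$, where

$$A=\sum_i\int\eta_i^2\,d\sigma_i,\qquad B=\int\beta y^2dr,\qquad K=\sum_i\int\frac{Ee^{-2\Phi}z_i^2}{4\pi r^2Sw_i}\,dr,\qquad\beta=\frac{SEX}{r^2}.\tag{3.6}$$

Summing (3.5) gives $S\,dy=\sum\eta_i\,d\sigma_i$. Introduce the coordinate

$$x(r)=\int_{[0,r]}\frac{4\pi r^3}{Ss}(-d\rho),\qquad \ell=x(R).\tag{3.7}$$

The Cauchy–Schwarz inequality gives

$$A\ge A_1[y]:=\int_0^\ell\Big(\frac{dy}{dx}\Big)^2dx,\tag{3.8}$$

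with equality when all the $\eta_i$ agree. The energy $A_1-B$ of the one-fluid model is thus a Sturm form for a string of length $\ell$ with fixed ends and mass element $\beta\,dr$. A density jump is a massless stretch of string, on which $y$ is linear. Allowing other shapes there adds only directions of positive energy.

Near the center $x=O(r^2)$. Cauchy–Schwarz, applied from the center and from $R_i$, gives $y^2\le Cr^2A$ and $z_i^2\le Cr^2w_iA$. By dominated convergence, $B$ and $K$ are compact relative to $A$. The spectrum is therefore discrete and the minimax principle applies.

We call a body *stable* if all $\omega^2>0$, that is, if $A>B$ for every nonzero radial perturbation.

## 4. The equations of state

Let $y_\kappa$ be the solution of

$$dy=\varphi\,dx,\qquad d\varphi=-\kappa\beta y\,dr\tag{4.1}$$

with $y(0)=0$ and $\varphi(0)=1$. Since $\int\beta x\,dr<\infty$, it exists by Volterra iteration and depends continuously on $\kappa$.

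Suppose that a solution $Y$ of (4.1) has no zero inside an interval, and that $y$ vanishes at both ends. On that interval Jacobi's identity gives

$$A_1[y]-\kappa B[y]=\int Y^2\Big(\frac{d}{dx}\frac yY\Big)^2dx\ge0.\tag{4.2}$$

**Theorem 1.** *Let $n$ be the number of modes with $\omega^2\le0$ of the one-fluid model of a rotation curve.*

*(a) $n$ is the number of zeros of $y_1$ in $0<x\le\ell$.*

*(b) Any body of $N$ fluids with this curve has at least $n-N+1$ and at most $n$ such modes. It can be stable only if $N\ge n+1$.*

Part (a) is a form of classical node counting (compare Bardeen, Thorne and Meltzer 1966). Part (b) uses Rayleigh's argument on constraints.

*Proof.* (a) Suppose $y_1$ has $j$ zeros in $(0,\ell]$. Its $j$ arcs have disjoint supports and satisfy $A_1=B$, so $n\ge j$. The zeros are simple. For $\kappa$ slightly above 1, the function $y_\kappa$ therefore has at most $j$ interior zeros. By (4.2), $A_1\ge\kappa B$ for every $y$ that vanishes at them. Hence $n\le j$.

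(b) Given a one-fluid perturbation $\eta$, put $\eta_i=\eta$ and integrate (3.5) from the center. This preserves $A$ and $B$. The numbers $z_i(R)$ add up to zero, so their vanishing imposes at most $N-1$ linear conditions. This gives the lower bound. On a space of $N$-fluid perturbations with $A\le B$, the map to $y$ is injective, and $A_1\le B$ by (3.8). This gives the upper bound. ∎

To construct the fluids, assume that $W$ is strictly decreasing, as it is when the one-fluid sound speed is below 1. Choose radii $0=a_0<a_1<\dots<a_N=R$. For $r<a_i$ define

$$w_i=e^{-2\Phi}\big[W(\max(r,a_{i-1}))-W(a_i)\big],\qquad p_i=\int_r^{a_i}w_i\Phi'dr,\qquad\rho_i=w_i-p_i,\tag{4.3}$$

and let fluid $i$ vanish for $r\ge a_i$. These are the equations of state, with $r$ as parameter.

The $w_i$ add up to $w$, and each fluid satisfies (3.1). So the metric and the rotation curve are exactly those that we started from. Moreover $d\rho_i-dp_i=e^{-2\Phi}d(w_ie^{2\Phi})\le0$, so each fluid is causal and has $\rho_i\ge p_i\ge0$. Inside $a_{i-1}$, fluid $i$ has sound speed exactly 1.

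For $1\le j<N$, let $e_j$ equal 1 at $a_j$, vanish at the other $a_i$, and be linear in $x$ between them. Put

$$\tau_j=4\pi W(a_j)\max_{r\le a_j}\big(r^2Ee^{-2\Phi}\big),\qquad\varepsilon=\sum_{j=1}^{N-1}(1+\sqrt{\tau_j})\sqrt{\frac{\tau_ja_jB[e_j]}{S(a_j)}}.\tag{4.4}$$

**Theorem 2.** *Suppose that $A_1\ge\kappa B$ for all $y$ that vanish at $a_0,\dots,a_N$, and that $\kappa^{-1/2}+\varepsilon<1$. Then the body (4.3) is stable.*

*Proof.* At $a_j$ we have $z_i=0$ for $i\le j$. For $i>j$ and $r\le a_j$ we have $d\sigma_i=4\pi r^2Sw_i\,dr$. In this region the sum $\bar w=\sum_{i>j}w_i=W(a_j)e^{-2\Phi}$ satisfies $4\pi r^2E\bar w\le\tau_j$. By (3.5),

$$S(a_j)y(a_j)=\sum_{i>j}\int_0^{a_j}\eta_i\,d\sigma_i+\int_0^{a_j}4\pi rES\bar w\,y\,dr .$$

Cauchy–Schwarz, applied to each term, gives

$$|y(a_j)|\le\sqrt{\tau_ja_j/S(a_j)}\,\big(\sqrt A+\sqrt{\tau_jB}\big).$$

The function $\tilde y=y-\sum y(a_j)e_j$ vanishes at every $a_j$ and is $A_1$-orthogonal to the $e_j$. Hence $\kappa B[\tilde y]\le A_1[\tilde y]\le A$. If a nonzero perturbation had $A\le B$, we would obtain

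$$\sqrt B\le\sqrt{B[\tilde y]}+\sum_j|y(a_j)|\sqrt{B[e_j]}\le(\kappa^{-1/2}+\varepsilon)\sqrt B,$$

a contradiction. ∎

For a profile of fixed shape, $\varepsilon$ is of order $v/c$. This makes the count exact in weak fields.

**Corollary.** *Let $\rho=\lambda\rho_0$, where $\rho_0$ is Lipschitz, $\rho_0(R)=0$, and $-\rho_0'\ge Cr$ for some $C>0$. Let $n_0$ be the value of $n$ in the Newtonian limit. For all small $\lambda$, at most $n_0+1$ causal fluids give a stable body with this density. If the Newtonian limit has no mode with $\omega=0$, then $n=n_0$, and the least possible number of fluids is exactly $n+1$.*

*Proof.* The body exists by (3.4). Since $-p'=O(\lambda^2r)$, the function $W$ is strictly decreasing. Up to uniform factors $1+O(\lambda)$, $dx$ and $\beta$ equal their Newtonian values

$$dx_0=\frac{4\pi r^4}{m}(-d\rho),\qquad\beta_0=r^{-2},\tag{4.5}$$

which do not depend on $\lambda$. Place the $a_j$ at the zeros of the Newtonian $y_\kappa$, with $\kappa$ slightly above 1. The inequality $A_1\ge\kappa B$ persists with a slightly smaller $\kappa>1$, while $\varepsilon=O(\sqrt\lambda)$. Theorem 2 applies.

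If there is no zero mode, the $n_0$ directions of negative energy also persist. Theorem 1(b) then completes the proof. ∎

The definition (3.7) involves two derivatives of $v$. The next result needs only a bound on the slope. For $0\le\alpha_0\le\frac14$ define

$$F(\zeta)=\zeta^2+\zeta+2-4\alpha_0|\zeta|,\qquad L_N(\alpha_0)=N\int_{-\infty}^\infty\frac{d\zeta}{F}-\int_{-2}^1\frac{d\zeta}{F}.$$

In particular,

$$L_N(0)=\frac2{\sqrt7}\Big(N\pi-2\arcsin\frac34\Big),\qquad e^{L_N(0)}\approx2.98,\ 32.1,\ 345,\ \dots\tag{4.6}$$

**Theorem 3.** *Let a stable body of $N$ fluids have $|\alpha|\le\alpha_0\le\frac14$ on $[r_1,r_2]$. Suppose that the redshift $Z=e^{-\Phi(r_1)}-1$ is at most $10^{-3}$. Then*

$$(1-70Z)\ln\frac{r_2}{r_1}<L_N(\alpha_0)+3Z.\tag{4.7}$$

*Conversely, for each $L<L_N(0)$ there are stable bodies of at most $N$ causal fluids with $\ln(r_2/r_1)=L$ and with $\alpha_0$ and $Z$ arbitrarily small.*

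The field inside $r_1$ may be arbitrarily strong, and (4.7) does not require causality.

*Proof. Step 1: a Riccati equation.* Take $y=y_1$ and put $k=r\beta y/\varphi$. From (3.2) and (4.1),

$$\dot k=k^2+k\Big(3sU-2s+\frac{4s\alpha}X-1\Big)-\frac{4\pi r^2EX}{s}\dot\rho,$$

$$(XU)^{\displaystyle\cdot}=XU\Big(2+2sU-3s-\frac{2\alpha}X\Big)+\frac{4\pi r^2EX}{s}\dot\rho .$$

The density gradient cancels in $q=k+XU$, and so do the density jumps. Using the last identity in (3.2), we find

$$\dot q=q^2-\Big(U+2-2P+4s+\frac{2\alpha}X\Big)q+XU(4-2P+s).\tag{4.8}$$

Let $\theta$ be the continuous polar angle of the vector $(\varphi,\ r\beta y+XU\varphi)$, starting in $(0,\pi/2)$. Then $\tan\theta=q$, and $\theta$ crosses multiples of $\pi/2$ only upward. This vector has the same first component as $(\varphi,y)$. At $R$, where $U=0$, the two also lie in the same quadrant. Theorem 1(a) therefore gives $n=\lfloor\theta(R)/\pi\rfloor$. By Theorem 1(b), stability requires $\theta<N\pi$ everywhere.

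*Step 2: the interior.* Put $f=\varphi/(Ss)$. Then $\dot f/f=X-2P-q$. At the center $k\to0$ and $q\to3-2P$, so $f$ initially decreases. As long as $f$ is positive and decreasing,

$$y=\int_{[0,r]}4\pi r^3f\,(-d\rho)\ge f\,(3m-4\pi r^3\rho).$$

By (3.2), this says that $q\ge X(3-2P)$, which strictly exceeds $X-2P$. Hence $f$ keeps decreasing until the first zero of $\varphi$. Beyond that zero $\theta\ge\pi/2$. Thus $\theta\ge\arctan(3-2P)$ everywhere.

*Step 3: the flat region.* The interval $[r_1,r_2]$ lies in the body, because $\alpha\le-\frac12$ in vacuum. On it, (3.3) gives $P\le3Z$. Also $E\le(1+Z)^2$, so $s\le1.01Z$. By (3.2),

$$-6Z\le U-(1+2\alpha)\le2Z.$$

The bracket multiplying $q$ in (4.8) then differs from $3+4\alpha$ by at most $12Z$. The last term is at least $4+8\alpha-33Z$. With $\zeta=q-2$,

$$\dot\zeta\ge\zeta^2+(1-4\alpha)\zeta+2-Z(12|\zeta|+57)\ge(1-70Z)F(\zeta).$$

The last step uses $F\ge\zeta^2-2|\zeta|+2\ge(12|\zeta|+57)/70$.

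By Step 2, $\zeta$ has already reached $1-6Z$ at $r_1$. By Step 1, it must not reach $-2$ after its $N$th passage through infinity. Integrating $d\zeta/F$, and using $F\ge2$ on $[1-6Z,1]$, gives (4.7).

*Step 4: sharpness.* In the Newtonian limit, (4.8) is exactly $\dot\zeta=\zeta^2+(1-4\alpha)\zeta+2$. Take the density $3\rho_1$ for $r<r_1$, the density $\rho_1r_1^2/r^2$ for $r_1\le r<r_2$, and vacuum outside. In the core $\alpha=1$ and $\zeta=1$. On $[r_1,r_2]$ we have $\alpha=0$. Hence $\theta(R)<N\pi$ whenever $L<L_N(0)$.

Give the core a small negative density gradient and spread each jump over a thin layer. Do this without changing $m(r_1)$ or the density on $[r_1,r_2]$. The value $\zeta=1$ is attracting when $\alpha=1$, and $\alpha$ stays bounded in the layers. So the inequality $\theta(R)<N\pi$ persists. The Corollary supplies the bodies, with $\alpha_0$ and $Z$ of order $\lambda$. ∎

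**Remark.** The bound also holds for halos of infinite radius and finite mass, with stability tested on perturbations of compact support. Suppose that $\theta$ passed $N\pi$ but $y_1$ had no $N$th zero. Then $0<q<XU$ for large $r$. Since $U,P,s\to0$ and $\alpha\to-\frac12$, equation (4.8) would give $\dot q\ge2q$, contradicting $q\to0$.

### Example

For the curve (1.2), $|\alpha|\le0.0171$ between $10^{16}$ and $10^{22}$ cm, and $Z<10^{-4}$. Since $F\ge(1-2.2\alpha_0)(\zeta^2+\zeta+2)$, we have $L_6(0.0171)<13.5$. But $\ln10^6>13.8$. A stable halo that follows the FW curve over this range therefore needs at least seven fluids, whatever its center. In particular, no regular core can make their one-fluid halo stable.

A generous tolerance does little for a single fluid:

$$L_1(\tfrac14)=\frac\pi4+\frac{\arctan\sqrt2}{\sqrt2},\qquad e^{L_1(1/4)}\approx4.31.$$

The linear fit of Eilers et al. (2019) has $|\alpha|<\frac14$ from 5 to 25 kpc. No stable one-fluid body with a weak halo field can produce that curve by itself.

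## 5. Solutions with a central mass

We now examine the two remedies proposed by FW for the missing central mass.

### 5a. One fluid, with or without a change of phase

Consider one causal fluid. Suppose that the maximum of $v$ on $[0,r_*]$ is attained at some $r_p<r_*$, with $s_p=s(r_p)<1$. This describes a core without light rings, around which the orbital speed falls. Choose $r_*<r_3<r_4<R$ and put

$$\Delta=x(r_4)-x(r_3),\qquad\Gamma=\frac1{1-r_*/r_3}\left[\frac{2+s_p}{4-s_p}+\frac{r_*}{S(r_*)\Delta}\right].$$

**Theorem 4.** *If $\Gamma<1$, there is a mode that grows as $e^{\gamma t}$, with*

$$\gamma^2\ge4\pi(1-\Gamma)W(r_4).\tag{5.1}$$

*Proof.* Let $y$ rise linearly in $x$ from 0 at the center to 1 at $r_p$. Let it stay at 1 up to $r_3$, fall linearly in $x$ to 0 at $r_4$, and vanish beyond. Then $A=1/x(r_p)+1/\Delta$.

At $r_p$ we have $\alpha\le0$, so $(1+s)U+2P\le1+2s$. Causality gives $\rho\ge p$, that is, $U\ge2P$. Together these imply $3-2P-U\ge(4-s)/(2+s)$. On $[0,r_p]$ the product $Ss$ is largest at $r_p$. Hence

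$$x(r_p)\ge\frac{3m-4\pi r^3\rho}{Ss}\bigg|_{r_p}=\frac{r(3-2P-U)}{SE}\bigg|_{r_p}\ge\frac{r}{SE}\bigg|_{r_p}\frac{4-s_p}{2+s_p}.$$

For $r\ge r_p$ we have $X\ge E\ge r/(r-2m(r_p))$. Integrating $\beta$ from $r_p$ to $r_3$, and from $r_*$ to $r_3$, gives

$$B\ge\frac{SE}{r}\bigg|_{r_p}\Big(1-\frac{r_p}{r_3}\Big),\qquad B\ge\frac{S(r_*)}{r_*}\Big(1-\frac{r_*}{r_3}\Big).$$

Thus $A\le\Gamma B$. Since $W$ is nonincreasing, (3.6) gives $K\le B/(4\pi W(r_4))$. The minimax principle yields (5.1). ∎

For the Galaxy take $r_*=10^{16}$ cm, with a weak field outside. Let the FW profile hold between $r_3=10^{22}$ cm and $r_4=2\times10^{22}$ cm. There

$$4\pi\rho=\frac{v_0^2b^2}{r^2(r+b)^2},\qquad\frac{dx_0}{dr}=2\Big[1-\frac{r^2}{(r+b)^2}\Big],\tag{5.2}$$

so $\Delta>10^{22}$ cm. If the orbital speed in the core is at most $c/2$, then $\Gamma<0.61$. The e-folding time is then less than 60 million years, whatever the equation of state and however many changes of phase it contains.

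### 5b. A stable model with three fluids

Let $r_c=10^{14}$ cm, $R=10^{23}$ cm and $r_0=R/15$. Prescribe

$$m(r)=\begin{cases}M_\bullet\,(r/r_c)^3\,(1.1-0.1\,r^2/r_c^2),&r\le r_c,\\ c_1+c_2\,r^{2.99},&r_c\le r\le r_0,\\ v_0^2\,br/(r+b),&r_0\le r\le R,\end{cases}\tag{5.3}$$

where the positive constants $c_1,c_2$ make $m$ continuous. The density is bounded and strictly decreasing, with downward jumps at $r_c$, $r_0$ and $R$. Use the equations of state (4.3) with

$$a_1=r_c,\qquad a_2=3r_0,\qquad a_3=R.$$

*Existence and rotation curve.* We have $m/r\le0.0063$ and $E\le1.013$. Also $\int_0^\infty m\,r^{-2}dr<0.0097$, so $I(0)<0.01$. By (3.3) and (3.4) the body exists, and

$$-\Phi\le0.011,\qquad \frac p\rho\le0.012,\qquad1\le\frac{rs}{m}\le1.05,$$

$$0.95\le\frac{dx}{dx_0}\le1.02,\qquad0.98\le\frac\beta{\beta_0}\le1.03.\tag{5.4}$$

Between $r_c$ and $10^{17}$ cm, $m$ equals $M_\bullet$ to one part in $10^{10}$. On $[r_0,R]$, that is, from 2.2 to 32 kpc, (3.3) and (3.4) show that $v^2$ agrees with (1.2) to one part in $10^5$.

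*Causality.* We need $-\dot\rho/\rho>sw/\rho$. In the core the left side is at least $0.3\,r^2/r_c^2$, and the right side is below $0.008\,r^2/r_c^2$. Outside the core they are at least $0.01$ and below $0.007$, respectively. So $W$ is strictly decreasing and all three fluids are causal.

*Stability.* We first show that the Newtonian forms (4.5) satisfy $A_1\ge\frac54B$ on each of the three intervals.

In the core $x_0\le r^3/(3r_c^2)$ for $r<r_c$. Since $y^2\le x_0A_1$, this gives $B\le A_1/6$.

For the other intervals we use (4.1) with $\kappa=\frac54$ and put $k=\kappa y/(r\varphi)$. Then

$$\dot k=k^2-k+\kappa\,\frac{dx_0}{dr},$$

and $k$ increases by $\kappa\,\Delta x_0/r$ at a jump. From (5.3):

| Region | Coefficient |
|---|---|
| $r_c<r<r_0$ | $dx_0/dr\le0.03$ |
| jump at $r_0$ | $2r_0\le\Delta x_0\le2.02\,r_0$ |
| $r_0<r<R$ | $1.86\le dx_0/dr\le2$ |
| jump at $R$ | $\Delta x_0\le0.74\,R$ |

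On $(r_0,R)$ write $k=\frac12+\frac32\tan\chi$, so that $\dot\chi\le\frac32$. Zeros of $y$ occur at $\chi=-\arctan\frac13$ modulo $\pi$.

Start with $y=0$ at $a_1$. Then $k<0.04$ up to $r_0$, and $k<3$ after the jump. At $a_2$,

$$\chi<\arctan\tfrac53+\tfrac32\ln3<2.68<\pi-\arctan\tfrac13 .$$

So $y$ has no further zero on the second interval.

Start again with $y=0$ at $a_2$. Just inside $R$,

$$\chi\le-\arctan\tfrac13+\tfrac32\ln5<2.10<\tfrac{3\pi}4 .$$

So either $\varphi\ge0$ or $k<-1$. In the first case $y$ does not decrease across the last jump. In the second, the jump adds at most $0.925$ to $k$. In neither case does $y$ vanish.

Identity (4.2) now gives the Newtonian inequality. By (5.4), the relativistic forms satisfy the hypothesis of Theorem 2 with $\kappa=1.1$.

It remains to estimate $\varepsilon$. We have $\tau_j\le1.05\,m'(a_j)<10^{-6}$. The jump of $x$ at $r_c$ exceeds $2r_c$, so $e_1\le\min(1,r/r_c)$. The table gives $e_2\le\min(1,r/r_0)$. Hence $a_1B[e_1]\le2.1$ and $a_2B[e_2]\le6.2$, and $\varepsilon<0.005$. Since $1.1^{-1/2}+0.005<1$, the body is stable.

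*Three fluids are necessary.* We exhibit two directions of negative energy for the one-fluid model. The first is the trial function of Theorem 4, with $r_*=10^{16}$ cm, $r_3=r_0$ and $r_4=1.01\,r_0$. Here $\Delta>10^{20}$ cm and $\Gamma<0.51$.

The second is supported on $[r_4,R]$:

$$y=\sqrt r\,\sin\frac{\pi\ln(r/r_4)}{\ln(R/r_4)},\qquad\frac{\int y'^2dr}{\int y^2r^{-2}dr}=\frac14+\frac{\pi^2}{\ln^2(R/r_4)}<1.61.$$

By (5.4) and the table, it has $A_1/B<1.61/(1.86\times0.95\times0.98)<1$.

The supports are disjoint, so $n\ge2$. By Theorem 1, no choice of two equations of state gives a stable body with this rotation curve.

## 6. Conclusions

A rotation curve determines a lower bound $n+1$ on the number of fluids that can sustain it stably. This bound holds in full General Relativity. The causal equations of state (4.3) attain it whenever the inequality of Theorem 2 can be met with $N=n+1$, and in particular for the weak fields of the Corollary. We do not claim that it is attained for all strong fields.

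For flat curves, the instability found by Aceña et al. for one equation of state is general. No stable barotropic fluid sustains a flat curve in a weak field over more than a factor of about 3 in radius. Each further fluid adds at most a factor of about 10.75.

Of the two remedies suggested by Frønsdal and Wilcox, a change of phase is excluded by Theorem 4 for cores without light rings. Additional species succeed, although their curve between 2.2 and 32 kpc, together with Sgr A\*, needs three.

The stability proved here is linear and radial, and the equations of state are phenomenological. Collisionless matter and gases with frozen entropy or composition gradients obey other dynamics, so the kinetic interpretation of the fermionic models is not excluded.

Visible matter has been neglected. In the Newtonian limit a fixed spherical distribution of it leaves Theorems 1 and 2 unchanged, provided that $\rho$ in (3.7) is the dark density and $v$ is the total orbital speed. Theorem 3 does assume that the fluids produce the whole field. The count for the real Galaxy may therefore be smaller than three.

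## References

Aceña, A., Barranco, J., Bernal, A., López, E. and Llerena, M., arXiv:2112.05865 (2021).

Argüelles, C. R., Krut, A., Rueda, J. A. and Ruffini, R., Phys. Dark Univ. **21**, 82 (2018).

Bardeen, J. M., Thorne, K. S. and Meltzer, D. W., Astrophys. J. **145**, 505 (1966).

Barranco, J., Bernal, A. and Núñez, D., Mon. Not. R. Astron. Soc. **449**, 403 (2015); arXiv:1301.6785.

Becerra-Vergara, E. A., Argüelles, C. R., Krut, A., Rueda, J. A. and Ruffini, R., Astron. Astrophys. **641**, A34 (2020).

Caballero, D. A., Ripley, J. and Yunes, N., "Radial mode stability of two-fluid neutron stars", arXiv:2408.04701 (2024).

Cabral-Rosetti, L. G., Matos, T., Núñez, D. and Sussman, R. A., Class. Quantum Grav. **19**, 3603 (2002); gr-qc/0112044.

Chandrasekhar, S., Astrophys. J. **140**, 417 (1964).

Chavanis, P.-H., Astron. Astrophys. **381**, 340 (2002); astro-ph/0103159.

Chavanis, P.-H., Lemou, M. and Méhats, F., Phys. Rev. D **92**, 123527 (2015); arXiv:1409.7840.

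Eilers, A.-C., Hogg, D. W., Rix, H.-W. and Ness, M. K., Astrophys. J. **871**, 120 (2019).

Frønsdal, C. and Wilcox, T. J., "An equation of state for dark matter in the Milky Way", arXiv:1204.2177 (2012).

GRAVITY Collaboration, Astron. Astrophys. **657**, L12 (2022).

Jaffe, W., Mon. Not. R. Astron. Soc. **202**, 995 (1983).

Kain, B., "Radial oscillations and stability of multiple-fluid compact stars", arXiv:2007.04311 (2020).

Perković, D. and Štefančić, H., "Dark matter fluid constraints from galaxy rotation curves", arXiv:2205.10211 (2022).

Saxton, C. J., Mon. Not. R. Astron. Soc. **430**, 1578 (2013); arXiv:1212.5294.

Semelin, B., Sánchez, N. and de Vega, H. J., Phys. Rev. D **63**, 084005 (2001); astro-ph/9908073.

Wyman, M., Phys. Rev. **75**, 1930 (1949).
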